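\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assu}[thm]{Assumption}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\overline{\mathbb{N}}}

\begin{document}

\title{A short proof of the convergence of processes\\
and local times associated with resistance forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Croydon, Hambly and Kumagai showed that, under uniform volume doubling,
Gromov-Hausdorff-vague convergence of measured resistance metric spaces carries
over to the associated processes and their local times. We give a short proof of
this theorem that treats compact and non-compact spaces together. It rests on a
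linear identity that determines the potential density from the metric and the
measure. From this we deduce that the processes of the sequence and their limit
form a single Feller process, and that the local times satisfy a H\"older
estimate uniformly over the whole space.
\end{abstract}

\section{Introduction}

On a tree or a low-dimensional fractal, the natural Markov process is specified
by two pieces of data: the effective resistance between points, and a speed
measure. Kigami's theory of resistance forms \cite{Kig} makes this precise, and
suggests that the process should depend continuously on the data. Croydon, Hambly
and Kumagai \cite{CHK} proved that it does, along with its local times, when the
volumes of balls are uniformly controlled. They used this to find scaling limits
for Liouville Brownian motion, the Bouchaud trap model and the random conductance
model on such spaces. The purpose of this article is to give a simpler proof of
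their theorem.

We work in the setting of \cite{CHK}, recalled in more detail in
Section~\ref{prelimsec}. Write $(F,R,\mu,\rho)\in\bF$ if $R$ is the metric of a
regular resistance form on $F$, closed bounded subsets of $F$ are compact, $\mu$
is a Radon measure of full support, $\rho\in F$, and the resulting Dirichlet form
on $L^2(F,\mu)$ is recurrent. Such a space carries a Hunt process
$(X,(P_x)_{x\in F})$ with local times $(L_t(x))_{x\in F,t\geq0}$. Open balls are
denoted by $B(x,r)$. When we have a sequence of spaces, an index $n$ marks the
objects belonging to the $n$th one, and $r_0(n)$ and $r_\infty(n)$ are the
infimum and supremum of the distances between distinct points of $F_n$.

\begin{defn}
A sequence $(F_n,R_n,\mu_n,\rho_n)_{n\geq1}$ in $\bF$ has the \emph{uniform
volume doubling (UVD)} property if, for some constants
$c_1,c_2,c_3\in(0,\infty)$ and some non-decreasing
$v:(0,\infty)\to(0,\infty)$ with $v(2r)\leq c_3v(r)$ for all $r$,
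\[c_1v(r)\leq\mu_n(B_n(x,r))\leq c_2v(r)\]
whenever $n\geq1$, $x\in F_n$ and $r_0(n)\leq r\leq r_\infty(n)+1$.
\end{defn}

\begin{assu}\label{a1}
The spaces $(F_n,R_n,\mu_n,\rho_n)\in\bF$, $n\geq1$, have the UVD property, and
their Gromov-Hausdorff-vague limit is $(F,R,\mu,\rho)\in\bF$.
\end{assu}

The following is \cite[Theorem 1.3]{CHK}. The space $D(\bR_+,M)$ of cadlag paths
is given the Skorohod $J_1$ topology, and $C(\bR_+,\bR^q)$ the topology of locally
uniform convergence.

\begin{thm}\label{main}
Under Assumption~\ref{a1}, there are isometric embeddings of all the $(F_n,R_n)$
and of $(F,R)$ into one metric space $(M,d_M)$ for which the following hold.
\begin{enumerate}
\item[(a)] The law of $X^n$ under $P^n_{\rho_n}$ converges weakly on $D(\bR_+,M)$
to that of $X$ under $P_\rho$.
\item[(b)] The local times have jointly continuous versions, and for all
$\varepsilon,T>0$ these satisfy
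\[\lim_{\delta\to0}\sup_{n\geq1}\sup_{x\in F_n}P^n_x\Bigg(
\sup_{\substack{y,z\in F_n:\\R_n(y,z)\leq\delta}}\sup_{t\leq T}
\left|L^n_t(y)-L^n_t(z)\right|\geq\varepsilon\Bigg)=0.\]
\item[(c)] If $x_i^n\in F_n$ converges in $M$ to $x_i\in F$ for $i=1,\dots,q$,
then, with the starting points of (a),
\[\big(X^n,(L^n_\cdot(x_i^n))_{i=1}^q\big)\to\big(X,(L_\cdot(x_i))_{i=1}^q\big)\]
in distribution in $D(\bR_+,M)\times C(\bR_+,\bR^q)$.
\end{enumerate}
\end{thm}

The proof in \cite{CHK} approximates each process by its traces on finite sets,
obtains tightness from the exit time estimates of \cite{Kum}, and reaches
non-compact spaces through a further approximation by traces on balls. Later work
has weakened the hypotheses. Croydon \cite{Croy} proved (a) under a non-explosion
condition alone, using the explicit Green's function of the process killed at a
point, together with hitting time estimates for tightness and a reduction to the
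compact case. Noda \cite{Noda} added the convergence of local times under a metric
entropy condition. Also close to the present work are the article of Cao and Qiu
\cite{CQ}, which proves convergence of resolvent kernels and has a separate
tightness argument for the processes, and that of Oishi \cite{Oishi}, which
develops the method of \cite{Croy} to give rates of convergence. We use none of
these convergence theorems, and do not attempt to match their generality.

As in \cite{Croy}, our starting point is that the Green's function killed at a
point is an explicit function of the metric. However, we never kill the process at
a point, or take a trace. Instead, we pair this function with the potential
density of the original process, which gives a form of the resolvent equation,
\eqref{key} below. This identity shows that the potential densities are Lipschitz,
that their mass does not escape to infinity, and that they have only one possible
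limit, each in a few lines. It follows that the processes $X^n$ and $X$, placed
side by side, form one Feller process, and (a) becomes the textbook fact that the
law of a Feller process is continuous in its starting point. (This is a
probabilistic version of the device by which Kisy\'nski \cite{Kis} derived the
Trotter-Kato theorem from the Hille-Yosida theorem.) In particular, no exit time,
hitting time or heat kernel estimate is needed.

For (b), we follow \cite{CHK} in applying Garsia's method of averaging over balls
\cite{Garsia} to a two-point estimate like that of \cite[(V.3.28)]{BG}. The
difference is that our two-point estimate carries a factor that is integrable over
the space, so that there is no need to localise. Part (c) then follows by
smoothing, essentially as in \cite[Section 3.3]{CHK}.

The estimates for a single space, including (b), are proved in
Section~\ref{prelimsec}. Parts (a) and (c) are proved in Section~\ref{convsec}.

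\section{Preliminaries}\label{prelimsec}

\subsection{Resistance forms and potential densities}

A \emph{resistance form} on $F$ consists of a vector space $\cF$ of real functions
on $F$, containing the constants and separating points, and a non-negative
symmetric bilinear form $\cE$ on $\cF$, with the following properties. The energy
$\cE(f):=\cE(f,f)$ vanishes exactly on the constants, and $\cF$ modulo constants
is a Hilbert space under $\cE$. If $f\in\cF$, then $(f\wedge1)\vee0$ is in $\cF$
and has energy at most $\cE(f)$. Finally,
\[R(x,y):=\sup\left\{|f(x)-f(y)|^2:\:f\in\cF,\:\cE(f)\leq1\right\}\]
is finite for all $x,y$. The function $R$ is then a metric, and
\begin{equation}\label{res}
|f(x)-f(y)|^2\leq\cE(f)R(x,y),\qquad f\in\cF.
\end{equation}
The form is \emph{regular} if $\cF\cap C_c(F)$ is uniformly dense in the space
$C_c(F)$ of compactly supported continuous functions. In this case, set
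$\cE_\alpha(f,h):=\cE(f,h)+\alpha\int fh\,d\mu$ for $\alpha>0$, and let $\cD$ be
the $\cE_1$-closure of $\cF\cap C_c(F)$ in $\cF\cap L^2(F,\mu)$. Then $(\cE,\cD)$
is a regular Dirichlet form for which points have positive capacity
\cite[Theorems 9.4 and 9.9]{Kig}, and $X$ is its Hunt process. \emph{Recurrence}
means that some $\chi_k\in\cD$ satisfy $\cE(\chi_k)\to0$ and $\chi_k\to1$,
$\mu$-a.e.\ \cite[Theorem 1.6.3]{FOT}.

Fix $(F,R,\mu,\rho)\in\bF$ and $\alpha>0$. By \eqref{res}, evaluation at $x$ is a
bounded functional on $(\cD,\cE_\alpha)$. Let $u_\alpha(x,\cdot)\in\cD$ represent
it. The symmetric function $u_\alpha$ is the potential density of $X$: for every
$x\in F$ and bounded Borel $\varphi$,
\begin{equation}\label{pot}
E_x\int_0^\infty\alpha e^{-\alpha t}\varphi(X_t)\,dt=\int\varphi\,dm_x,
\qquad\text{where }m_x(dw):=\alpha u_\alpha(x,w)\mu(dw).
\end{equation}
(For $\varphi\in C_c(F)$, both sides are quasi-continuous versions of the same
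element of $\cD$ by \cite[Theorem 4.2.3]{FOT}, and so agree everywhere as points
have positive capacity.) In particular, $u_\alpha\geq0$ and $m_x(F)\leq1$.

Next, define
\begin{equation}\label{gdef}
g_y(w,z):=\tfrac12\big(R(y,w)+R(y,z)-R(w,z)\big).
\end{equation}
The triangle inequality gives
\begin{equation}\label{gbounds}
0\vee\big(R(y,w)-R(w,z)\big)\leq g_y(w,z)\leq R(y,z).
\end{equation}
Moreover, as is well known \cite[Chapter 4]{Kig}, $g_y(\cdot,z)\in\cF$ and
\begin{equation}\label{grep}
\cE(g_y(\cdot,z),f)=f(z)-f(y),\qquad f\in\cF.
\end{equation}
Indeed, let $h_z\in\cF$ represent the functional $f\mapsto f(z)-f(y)$, normalised
by $h_z(y)=0$. Then $\cE(h_z-h_w)=R(w,z)$ by the definition of $R$, and
polarisation yields $h_z(w)=\cE(h_z,h_w)=g_y(w,z)$.

We now come to the identity on which the article is based.

\begin{lemma}\label{keylem}
Each $m_x$ is a probability measure, and for all $x,y,z\in F$,
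\begin{equation}\label{key}
u_\alpha(x,z)-u_\alpha(x,y)=g_y(x,z)-\int g_y(w,z)\,m_x(dw).
\end{equation}
In particular, $X$ has infinite lifetime, and
\begin{align}
|u_\alpha(x,z)-u_\alpha(x,y)|&\leq R(y,z),\label{lip}\\
\int g_y(w,z)\,m_y(dw)&=u_\alpha(y,y)-u_\alpha(y,z).\label{diag}
\end{align}
\end{lemma}

\begin{proof}
By the definition of $u_\alpha$, every $f\in\cD$ satisfies
\begin{equation}\label{weak}
\cE(u_\alpha(x,\cdot),f)=f(x)-\int f\,dm_x.
\end{equation}
We extend this to all $f\in\cF$ with $0\leq f\leq1$. Take $\chi_k$ as in the
definition of recurrence. By density and truncation we may suppose that
$\chi_k\in\cF\cap C_c(F)$ and $0\leq\chi_k\leq1$, and \eqref{res} shows that
$\chi_k\to1$ everywhere. The functions $f_k:=f\wedge\chi_k=f-(f-\chi_k)_+$ lie in
$\cF\cap C_c(F)$, have bounded energies, and converge pointwise to $f$. By
\eqref{grep}, $\cE(h,f_k)\to\cE(h,f)$ for each $h$ of the form $g_y(\cdot,z)$.
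Only constants are orthogonal to all such $h$, so the same convergence holds for
every $h\in\cF$. Thus we can pass to the limit in \eqref{weak}, using dominated
convergence on the right.

Taking $f=1$ gives $m_x(F)=1$, and so the lifetime is infinite by \eqref{pot}.
Taking $f$ to be a multiple of $g_y(\cdot,z)$ gives \eqref{key}. Both terms on the
right of \eqref{key} lie in $[0,R(y,z)]$, which proves \eqref{lip}, and
\eqref{diag} is the case $x=y$.
\end{proof}

For $K\geq1$, let $\bF_K$ consist of those elements of $\bF$ for which
$K^{-1}\leq\mu(B(\rho,1))\leq K$ and
\begin{equation}\label{doub}
\mu(B(x,2r))\leq K\mu(B(y,r)),\qquad x,y\in F,\ r>0.
\end{equation}
Comparing with balls around $\rho$, we see that such a space satisfies
\begin{equation}\label{vol}
\mu(B(x,2))\leq K^2,\qquad\mu(B(x,2^{-k}))\geq K^{-k-2},\qquad x\in F,\ k\geq0.
\end{equation}

\begin{lemma}\label{taillem}
Let $(F,R,\mu,\rho)\in\bF_K$, and set $\Lambda_\alpha:=1+K^2/\alpha$. Then
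$u_\alpha\leq\Lambda_\alpha$, and
\begin{equation}\label{tail}
m_x\big(F\setminus B(x,r)\big)\leq4K^3\Lambda_\alpha/r,\qquad x\in F,\ r>0.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{lip}, $1\geq m_x(B(y,1))\geq\alpha(u_\alpha(x,y)-1)\mu(B(y,1))$, and the
first claim follows from \eqref{vol}. For the second, let
$A:=B(x,4s)\setminus B(x,2s)$. If $w\in A$ and $z\in B(w,s)$, then $z\in B(x,8s)$,
and $g_x(w,z)\geq s$ by \eqref{gbounds}. Hence \eqref{diag} and \eqref{doub} give
\begin{align*}
\Lambda_\alpha\,\mu(B(x,8s))&\geq\int_{B(x,8s)}\int g_x(w,z)\,m_x(dw)\mu(dz)\\
&\geq s\int_A\mu(B(w,s))\,m_x(dw)\geq sK^{-3}\mu(B(x,8s))\,m_x(A).
\end{align*}
So $m_x(A)\leq K^3\Lambda_\alpha/s$, and we sum this over $s=2^{j-1}r$, $j\geq0$.
\end{proof}

\subsection{Gromov-Hausdorff-vague topology}\label{ghvsec}

Suppose Assumption~\ref{a1} holds. Write $\bN:=\mathbb{N}\cup\{\infty\}$ for the
one-point compactification of $\mathbb{N}$, and give the limiting space the index
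$\infty$. We only need the usual description of Gromov-Hausdorff-vague convergence
through embeddings \cite[Proposition 5.9]{ALW}: the spaces $F_n$, $n\in\bN$, can be
regarded as subspaces of a metric space $(M,d_M)$ in such a way that
$\rho_n\to\rho$ and, for almost every $r>0$, the closed balls of radius $r$ around
the roots converge in the Hausdorff sense, and the restrictions of the measures to
these balls converge weakly.

We fix such an embedding, and discard the points of $M$ that lie in no $F_n$,
$n\in\bN$. Then $\mu_n\to\mu$ vaguely, and each point of $F$ is a limit of points
$x_n\in F_n$. Furthermore, a bounded sequence $x_k\in F_{n_k}$ with $n_k\to\infty$
has a subsequence converging to a point of $F$. It follows that closed bounded
subsets of $M$ are compact, and that
\[S:=\left\{(x,n):\:n\in\bN,\ x\in F_n\right\}\]
is closed in $M\times\bN$. In particular, $S$ is a locally compact separable
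metrisable space.

The next lemma is our only use of UVD.

\begin{lemma}\label{Klem}
There is a $K$ such that $(F_n,R_n,\mu_n,\rho_n)\in\bF_K$ for every $n\in\bN$.
\end{lemma}

\begin{proof}
Let $n<\infty$. We may suppose $F_n$ has more than one point, as \eqref{doub} is
otherwise trivial. Put $b(r):=(r\vee r_0(n))\wedge(r_\infty(n)+1)$. Then
$B_n(x,r)=B_n(x,b(r))$ and $b(2r)\leq2b(r)$ for all $r>0$, so
\[\mu_n(B_n(x,2r))\leq c_2c_3v(b(r))\leq K\mu_n(B_n(y,r))\]
with $K:=1\vee(c_2c_3/c_1)$. For $x,y\in F$, choose $x_n,y_n\in F_n$ converging to
them. If $r<r'<s$, then vague convergence yields
\[\mu(B(x,2r))\leq\liminf_{n\to\infty}\mu_n(B_n(x_n,2r'))
\leq K\limsup_{n\to\infty}\mu_n(B_n(y_n,r'))\leq K\mu(B(y,s)),\]
and letting $r\uparrow s$ proves \eqref{doub} for the limit. Finally, the numbers
$\mu_n(B_n(\rho_n,1))$ are positive and finite, and their limit points lie between
$\mu(B(\rho,1/2))>0$ and $\mu(B(\rho,2))<\infty$. It remains to enlarge $K$.
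\end{proof}

\subsection{Local time continuity}

Throughout this section, fix $(F,R,\mu,\rho)\in\bF_K$ and $T>0$, and write
$u:=u_1$ and $\Lambda:=\Lambda_1$. Since $X$ is symmetric and has continuous
potential densities, the general theory of \cite[Chapter 3]{MR} (see also
\cite[Theorem 1]{GK}) provides its local times. These are continuous additive
functionals $L(y)$, $y\in F$, which can be chosen jointly measurable, are
normalised by $E_x\int_0^\infty e^{-t}dL_t(y)=u(x,y)$, and almost surely satisfy
\begin{equation}\label{occ}
\int_0^t\varphi(X_s)\,ds=\int\varphi(y)L_t(y)\,\mu(dy)
\end{equation}
for all $t\geq0$ and Borel $\varphi\geq0$. If $\zeta$ is an independent exponential
time of mean one, then the first two cases of Kac's moment formula (see
\cite[Chapter 3]{MR} or \cite{FP}) read
\begin{equation}\label{kac}
E_xL_\zeta(a)=u(x,a),\qquad
E_x\big[L_\zeta(a)L_\zeta(b)\big]=\big(u(x,a)+u(x,b)\big)u(a,b).
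\end{equation}

We first bound $W(a,b):=\sup_{t\leq T}|L_t(a)-L_t(b)|$, by a stopping time
iteration of the kind familiar from the John-Nirenberg inequality.

\begin{lemma}\label{twopoint}
Suppose $R(a,b)\leq\delta$, where $\delta\in(0,1]$, and let
$\lambda:=4\sqrt{\Lambda\delta}$. For all $x\in F$ and integers $j\geq1$,
\[P_x\big(W(a,b)\geq j\lambda\big)\leq e^T2^{-j}\big(u(x,a)+u(x,b)\big).\]
\end{lemma}

\begin{proof}
Let $Z_t:=L_t(a)-L_t(b)$ and $h(x):=u(x,a)+u(x,b)$. By \eqref{kac} and
\eqref{lip}, we have $|E_xZ_\zeta|\leq\delta$ for every $x$, and
\[E_xZ_\zeta^2=2u(x,a)\big(u(a,a)-u(a,b)\big)+2u(x,b)\big(u(b,b)-u(a,b)\big)
\leq2\delta h(x).\]
Let $\tau_j:=\inf\{t:|Z_t|=j\lambda\}$. Given the path up to $\tau_1$ and the event
$\{\tau_1<\zeta\}$, the strong Markov property and the memorylessness of $\zeta$
show that $Z_\zeta$ has mean $Z_{\tau_1}+E_{X_{\tau_1}}Z_\zeta$. This has modulus
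at least $\lambda-\delta\geq3\sqrt{\Lambda\delta}$, and so Jensen's inequality
gives $9\Lambda\delta P_x(\tau_1<\zeta)\leq2\delta h(x)$. As $h\leq2\Lambda$ and
$\Lambda\geq1$, it follows that
\[P_x(\tau_1<\zeta)\leq\tfrac12\big(1\wedge h(x)\big),\qquad x\in F.\]
Between $\tau_j$ and $\tau_{j+1}$, the continuous additive functional $Z$ must
change by at least $\lambda$. Applying the strong Markov property at $\tau_j$, we
thus obtain $P_x(\tau_{j+1}<\zeta)\leq\frac12P_x(\tau_j<\zeta)$, whence
$P_x(\tau_j<\zeta)\leq2^{-j}h(x)$. To conclude, note that
$e^{-T}P_x(\tau_j\leq T)\leq P_x(\tau_j<\zeta)$.
\end{proof}

The following result, with Lemma~\ref{Klem} and Markov's inequality, proves
Theorem~\ref{main}(b).

\begin{propn}\label{holder}
The local times have a jointly continuous version, which satisfies \eqref{occ}.
For $\theta\in(0,1/2)$, there is a constant $C$, depending only on $K$, $T$ and
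$\theta$, such that this version satisfies
\[E_x\Bigg[\sup_{\substack{y,z\in F:\\R(y,z)\leq\delta}}\sup_{t\leq T}
|L_t(y)-L_t(z)|\Bigg]\leq C\delta^\theta,\qquad x\in F,\ 0<\delta\leq1/4.\]
\end{propn}

\begin{proof}
Choose $p\geq1$ so large that $K^{2/p}\leq2^{1/2-\theta}$, and allow $C$ to change
from line to line. For $k\geq2$, let $\lambda_k:=4\sqrt{\Lambda2^{2-k}}$ and
\[\Gamma_k:=\iint_{R(a,b)\leq2^{2-k}}\big(W(a,b)-\lambda_k\big)_+^p\,
\mu(da)\mu(db).\]
By Lemma~\ref{twopoint}, the integrand has expectation at most
$e^T\lambda_k^p(u(x,a)+u(x,b))\sum_{j\geq1}j^p2^{-j}$. Since
$\int u(x,a)\mu(da)=1$ and $\mu(B(a,2))\leq K^2$, we find that
$E_x\Gamma_k\leq C\lambda_k^p$. Therefore
\[\xi_k:=\lambda_k+\big(K^{2k+5}\Gamma_k\big)^{1/p}
\qquad\text{satisfies}\qquad E_x\xi_k\leq C2^{-k\theta}.\]

Let $L^{(k)}_t(y)$ be the $\mu$-average of $L_t$ over $B(y,2^{-k})$, which is
continuous in $t$ by \eqref{occ}. If $R(y,z)\leq2^{-k}$ and $l\in\{k,k+1\}$, then
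every $(a,b)\in B(y,2^{-k})\times B(z,2^{-l})$ has $R(a,b)\leq2^{2-k}$, and this
product set has measure at least $K^{-2k-5}$ by \eqref{vol}. Averaging the
inequality $W\leq\lambda_k+(W-\lambda_k)_+$ over it and applying Jensen's
inequality gives
\[\sup_{t\leq T}\big|L^{(k)}_t(y)-L^{(l)}_t(z)\big|\leq\xi_k,\]
simultaneously for all such $y$, $z$ and $l$. Hence $L^{(k)}$ almost surely
converges uniformly on $[0,T]\times F$, and its limit $\tilde L$ satisfies
\[\sup_{R(y,z)\leq2^{-k}}\sup_{t\leq T}\big|\tilde L_t(y)-\tilde L_t(z)\big|
\leq3\sum_{l\geq k}\xi_l.\]
As $T$ is arbitrary, $\tilde L$ is jointly continuous on $\bR_+\times F$, and it
obeys the stated bound. Finally, for fixed $y$, Lemma~\ref{twopoint} shows that
\[E_x\sup_{t\leq T}\big|L^{(k)}_t(y)-L_t(y)\big|
\leq\sup_{a\in B(y,2^{-k})}E_xW(a,y)\leq C2^{-k/2}.\]
Thus $\tilde L(y)=L(y)$ almost surely, and $\tilde L$ inherits \eqref{occ} by
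Fubini's theorem.
\end{proof}

\section{Convergence of processes}\label{convsec}

From now on, we suppose that Assumption~\ref{a1} holds, and use the spaces $M$ and
$S$ of Section~\ref{ghvsec}. By Lemma~\ref{Klem}, the estimates of
Section~\ref{prelimsec} hold with constants independent of $n\in\bN$.

\subsection{Convergence of potentials}

Fix $\alpha>0$, and write $m^n_x$ for the measure at \eqref{pot} associated with
the $n$th space.

\begin{lemma}\label{potconv}
If $(x_k,n_k)\to(x,n)$ in $S$, then $m^{n_k}_{x_k}\to m^n_x$ weakly on $M$.
\end{lemma}

\begin{proof}
Whether $n$ is finite or not, $\mu_{n_k}\to\mu_n$ vaguely, and each point of $F_n$
is a limit of points of $F_{n_k}$. Write $u:=u^n_\alpha$. By \eqref{lip} and
Lemma~\ref{taillem}, the formula
\[f_k(w):=\Lambda_\alpha\wedge\inf_{y\in F_{n_k}}
\big(u^{n_k}_\alpha(x_k,y)+d_M(y,w)\big)\]
extends $u_\alpha^{n_k}(x_k,\cdot)$ to a $1$-Lipschitz function
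$M\to[0,\Lambda_\alpha]$. By the Arzel\`a-Ascoli theorem, any subsequence has a
further subsequence along which $f_k$ converges locally uniformly, to $f$ say.
Along this, $m^{n_k}_{x_k}=\alpha f_k\mu_{n_k}$ converges vaguely to
$m:=\alpha f\mu_n$. These measures are tight by \eqref{tail}, so the convergence is
weak and $m$ is a probability measure. It suffices to show that $f=u(x,\cdot)$ on
$F_n$.

Extend $g$ to $M$ by using $d_M$ in \eqref{gdef}. Given $y,z\in F_n$, choose
$y_k,z_k\in F_{n_k}$ converging to them. Then $g_{y_k}(\cdot,z_k)$ converges
uniformly on $M$ to the bounded continuous function $g_y(\cdot,z)$. We can
therefore pass to the limit in \eqref{key} to obtain
\[f(z)-f(y)=g_y(x,z)-\int g_y(w,z)\,m(dw).\]
Now integrate this against $m^n_y(dz)$. As $g_y$ is non-negative and symmetric,
Tonelli's theorem and \eqref{diag} yield
\[\int f\,dm^n_y-f(y)=\big(u(y,y)-u(y,x)\big)
-\Big(u(y,y)-\int u(y,w)\,m(dw)\Big).\]
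Both integrals here equal $\alpha\int u(y,w)f(w)\mu_n(dw)$. Hence $f(y)=u(y,x)$, as
required.
\end{proof}

\subsection{The Feller property}

Let $Y$ be the Markov process on $S$ that, started from $(x,n)$, has the law of
$(X^n_t,n)_{t\geq0}$ under $P^n_x$. It has cadlag paths and infinite lifetime.
Write $C_0(S)$ for the continuous functions on $S$ that vanish at infinity.

\begin{propn}\label{feller}
The process $Y$ is Feller, that is, its transition operators form a strongly
continuous semigroup on $C_0(S)$.
\end{propn}

\begin{proof}
Let $\varphi\in C_0(S)$. By \eqref{pot}, the resolvent of $Y$ is given by
\[\alpha U_\alpha\varphi(x,n)=\int\varphi(w,n)\,m^n_x(dw).\]
This is continuous on $S$ by Lemma~\ref{potconv} (extend $\varphi$ to a bounded
continuous function on $M\times\bN$). Moreover, by \eqref{tail}, for each $r>0$,
\[|\alpha U_\alpha\varphi(x,n)|\leq\sup_{w\in B_n(x,r)}|\varphi(w,n)|
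+4K^3\Lambda_\alpha\|\varphi\|_\infty/r.\]
Letting $d_M(\rho,x)\to\infty$ and then $r\to\infty$ shows that
$U_\alpha\varphi\in C_0(S)$.

The rest is standard. By the resolvent equation, the range $U_\alpha(C_0(S))$ does
not depend on $\alpha$. Right-continuity of paths gives
$\alpha U_\alpha\varphi\to\varphi$ boundedly and pointwise as $\alpha\to\infty$.
So no non-zero finite signed measure annihilates the range, which is therefore
dense. The Hille-Yosida theorem now provides a strongly continuous contraction
semigroup on $C_0(S)$ with resolvent $(U_\alpha)_{\alpha>0}$. By uniqueness of
Laplace transforms of bounded right-continuous functions, it is the transition
semigroup of $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
For a conservative Feller process on a locally compact separable metric space $S$,
the law on $D(\bR_+,S)$ is weakly continuous in the starting point. (This is the
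case of \cite[Theorem 4.2.5]{EK}, or of \cite[Theorem 19.25]{Kall}, in which all
the semigroups coincide.) Apply this to $Y$ with the starting points
$(\rho_n,n)\to(\rho,\infty)$, and project from $S$ to $M$.
\end{proof}

\subsection{Convergence of local times}

It remains to approximate the local times by continuous functionals of the path.

\begin{proof}[Proof of Theorem~\ref{main}(c)]
Fix $\delta\in(0,1/8]$, and set $\varphi_i(w):=(\delta-d_M(x_i,w))_+$ and
$x_i^\infty:=x_i$. Since $\int\varphi_i\,d\mu_n\to\int\varphi_i\,d\mu>0$, for all
large $n\in\bN$ we can define
\[\ell^{n,\delta}_i(t):=\frac{\int_0^t\varphi_i(X^n_s)\,ds}{\int\varphi_i\,d\mu_n}.\]
The map $\gamma\mapsto\int_0^\cdot\varphi_i(\gamma_s)\,ds$ is continuous from
$D(\bR_+,M)$ to $C(\bR_+,\bR)$, because $J_1$ convergence implies convergence at
all but countably many times. Hence, by (a),
\[\big(X^n,(\ell_i^{n,\delta})_{i=1}^q\big)\to
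\big(X,(\ell_i^{\infty,\delta})_{i=1}^q\big)\]
in distribution. On the other hand, by \eqref{occ}, $\ell_i^{n,\delta}(t)$ is a
weighted average of $L^n_t$ over points within distance $\delta$ of $x_i$. For
large $n$, these are within $2\delta$ of $x_i^n$. Thus Proposition~\ref{holder}
gives, for each $T>0$ and all large $n\in\bN$ (including $n=\infty$),
\[E^n_{\rho_n}\sup_{t\leq T}\big|\ell^{n,\delta}_i(t)-L^n_t(x_i^n)\big|
\leq C\delta^{1/4},\]
where $C$ depends only on $K$ and $T$. Letting $n\to\infty$ and then $\delta\to0$
completes the proof (see \cite[Theorem 4.28]{Kall}).
\end{proof}

\end{document}
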